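\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsthm,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbf{k}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Grass}{Grass}

\begin{document}

\title[A short proof that Nash blowups fail in dimension three]{A short proof that Nash blowups fail to resolve \\ singularities in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{{\it Key words}: Nash blowup, Resolution of singularities, Legendre transformation.}

\begin{abstract}
We give a short proof of the theorem of Castillo, Duarte, Leyton-\'Alvarez and Liendo that, over every field of characteristic zero, some non-normal affine threefold reappears as an open subset of its second Nash blowup. The proof uses only partial derivatives of monomials and one binomial equation.
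\end{abstract}

\maketitle

\section*{Introduction}

Let $\K$ be a field of characteristic zero and let $X\subseteq\mathbb{A}^n_{\K}$ be an irreducible variety of dimension $d$. Sending a smooth point to its tangent space defines a morphism, the Gauss map, from the smooth locus of $X$ to the Grassmannian $\Grass(d,n)$. The \emph{Nash blowup} of $X$ is the closure
\[
X^*\subseteq X\times\Grass(d,n)
\]
of the graph of this morphism.

A question going back to Semple and Nash asks whether finitely many Nash blowups, with or without normalization at each step, always produce a smooth variety \cite{Se54,Sp90}. Nobile showed that the projection $X^*\to X$ is never an isomorphism when $X$ is singular \cite{Nob75}, and Spivakovsky answered the normalized question positively for surfaces \cite{Sp90}. However, Castillo, Duarte, Leyton-\'Alvarez and Liendo found counterexamples to both versions in every dimension $d\geq4$ \cite{CDLL4}; see \cite{CDLLcomp,LPR} for further examples. They then settled the non-normalized version in dimension three.

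\begin{theorem*}[\cite{CDLL3}]
Over every field $\K$ of characteristic zero there is a three-dimensional non-normal affine variety $X$ that is isomorphic to an open subset of its second Nash blowup $(X^*)^*$.
\end{theorem*}

In particular, no iterated Nash blowup of $X$ is smooth.

The proof in \cite{CDLL3} rests on the combinatorial description of the Nash blowup of a toric variety \cite{GS77,GM12,GPT14}. It requires $26$ determinants, two checks that a semigroup is pointed, the reduction of generating lists of $12$ and $17$ lattice vectors to $8$ and $6$, and a unimodular matrix matching the last list with the initial one. Fields that are not algebraically closed are handled by a second computation, with $76$ Jacobian minors.

Here we give a proof that needs no toric geometry and no determinants, and treats all fields of characteristic zero at once. We do not offer a new counterexample: the threefold and its two charts are those found by computer in \cite{CDLL3}. What is new is the description that replaces the lattice computations. The threefold is built from a single algebraic function $f$ of three variables, and the coordinates for the second blowup are, up to constants, the three partial derivatives of $f$, as in a Legendre transformation. Both charts can then be written down knowing only that certain exponents are nonzero, and the isomorphism comes down to one identity. The proof occupies Sections~\ref{sec:charts} and~\ref{sec:proof}. Section~\ref{sec:equation} explains why such an identity exists.

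\section{The Nash blowup in coordinates}\label{sec:charts}

Intrinsically, $X^*$ is the component dominating $X$ of the Grassmannian of rank $d$ quotients of $\Omega_{X/\K}$; see, for instance, \cite[Section~2]{dFD}. So $X^*$ does not depend on the embedding, and the Nash blowup of an open subset of $X$ is an open subset of $X^*$.

Let $X=\Spec R$ and let $K$ be the fraction field of $R$. We say that $u_1,\dots,u_d\in R$ are \emph{coordinates} if they form a transcendence basis of $K$ over $\K$. Since the characteristic is zero, $du_1,\dots,du_d$ is then a basis of $\Omega_{K/\K}$, and the partial derivatives of $g\in K$ are defined by $dg=\sum_i(\partial g/\partial u_i)\,du_i$. The following standard fact is the definition of $X^*$, read in one chart of the Grassmannian.

\begin{lemma}\label{lem:chart}
Let $R=\K[u_1,\dots,u_d,g_1,\dots,g_r]$, where $u_1,\dots,u_d$ are coordinates. Let $R'\subseteq K$ be obtained from $R$ by adjoining all the $\partial g_j/\partial u_i$. Then $\Spec R'$ is an open subset of $X^*$.
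\end{lemma}

\begin{proof}
Embed $X$ in $\mathbb{A}^{d+r}_{\K}$ by the given generators. The graphs of linear maps from the first $d$ coordinates to the last $r$ form an open subset $V\subseteq\Grass(d,d+r)$, which is the affine space of $r\times d$ matrices $(T_{ji})$. On a dense open subset of $X$, the Gauss map takes values in $V$ and is given by the matrix $(\partial g_j/\partial u_i)$. The open subset $X^*\cap(X\times V)$ of $X^*$ is the closure in $X\times V$ of the graph of this map. Its coordinate ring is therefore the image of $R[T_{ji}]\to K$, $T_{ji}\mapsto\partial g_j/\partial u_i$, which is $R'$.
\end{proof}

We call $R'$ the \emph{chart} of $R$ in the coordinates $u_1,\dots,u_d$.

An element $g\in K$ is a \emph{monomial} in these coordinates if $g^N=u_1^{m_1}\cdots u_d^{m_d}$ for some integers $m_i$ and $N\geq1$. We abbreviate this as $g=u_1^{m_1/N}\cdots u_d^{m_d/N}$, and we say that $g$ \emph{involves} $u_i$ if $m_i\neq0$. Logarithmic differentiation gives
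\[
\frac{\partial g}{\partial u_i}=\frac{m_i}{N}\cdot\frac{g}{u_i}\,.
\]
Hence, \emph{if the $g_j$ are monomials, the chart is obtained by adjoining to $R$ the quotient of each $g_j$ by each coordinate that it involves}. This is the multiplicative form of the toric rule of \cite{GM12,GPT14}.

\section{Proof of the Theorem}\label{sec:proof}

Let $K=\K(a,b,f)$ be the field of rational functions in three variables. Define $c\in K$ by
\begin{equation}\label{eq:main}
a^2f^3=b^6c\,,
\end{equation}
and let $X=\Spec R$, where
\[
R=\K\Big[a,\ b,\ c,\ f,\ \frac{af}{b},\ \frac{af^2}{b^2}\Big]\,.
\]
The fraction field of $R$ is $K$, so $X$ has dimension three. By \eqref{eq:main}, the elements $a,b,c$ are coordinates, and each of the other generators is a monomial involving all three of them:
\[
f=a^{-2/3}\,b^2\,c^{1/3},\qquad \frac{af}{b}=a^{1/3}\,b\,c^{1/3},\qquad \frac{af^2}{b^2}=a^{-1/3}\,b^2\,c^{2/3}.
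\]

\begin{lemma}\label{lem:nonnormal}
The variety $X$ is not normal.
\end{lemma}

\begin{proof}
The element $e=af/b^2\in K$ satisfies $e^3=ac$, so it is integral over $R$. Give $a,b,f$ the degrees $0,1,2$. Then $a$, $c$ and $e$ have degree zero, while the other four generators of $R$ have positive degree. If $e$ were in $R$, it would thus lie in the polynomial ring $\K[a,c]$, in which $ac$ is not a cube.
\end{proof}

We now set
\[
x=\frac fa\,,\qquad y=\frac fb\,,\qquad z=\frac fc\,.
\]
Up to nonzero constants, these are the partial derivatives of $f$.

\begin{lemma}\label{lem:first}
The chart of $R$ in the coordinates $a,b,c$ is
\[
R_1=\K\Big[x,\ y,\ z,\ \frac{y^2}{x},\ \frac{yz}{x},\ \frac fx,\ \frac fy,\ \frac fz\Big]\,.
\]
\end{lemma}

\begin{proof}
Dividing $f$ by $a,b,c$ gives $x,y,z$. Dividing $af/b=(y/x)f$ by $a,b,c$ therefore gives $y$, $y^2/x$, $yz/x$. The quotients of $af^2/b^2=y\cdot af/b$ are $y$ times these, so they are redundant. Finally, the six generators of $R$ are $a=f/x$, $b=f/y$, $c=f/z$ and the products $ax$, $ay$, $ay^2$.
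\end{proof}

Substituting $a=f/x$, $b=f/y$ and $c=f/z$ in \eqref{eq:main}, we get
\begin{equation}\label{eq:dual}
x^2f^2=y^6z\,.
\end{equation}
Since $K=\K(x,y,f)$, it follows that $x,y,z\in R_1$ are coordinates, and $f=x^{-1}y^3z^{1/2}$.

\begin{lemma}\label{lem:second}
The chart of $R_1$ in the coordinates $x,y,z$ is
\[
R_2=\K\Big[\frac{f}{z^2},\ \frac yx,\ x,\ \frac zx,\ \frac{f}{yz},\ \frac{f}{y^2}\Big]\,.
\]
\end{lemma}

\begin{proof}
The generators $y^2/x$ and $yz/x$ contribute $y/x$ and $z/x$, together with the products $(y/x)^2$ and $(y/x)(z/x)$. No exponent of $f$ equals $0$ or $1$, so each of $f/x$, $f/y$, $f/z$ involves all three coordinates. They contribute the six quotients $f/(uv)$ with $u,v\in\{x,y,z\}$. Those with $x$ in the denominator are redundant, because $1/x=(y/x)(1/y)$. Finally, $R_2$ contains $R_1$: it contains $x$, $y=x(y/x)$ and $z=x(z/x)$, and every other generator of $R_1$ is $y$ times one of the quotients just listed.
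\end{proof}

By Lemma~\ref{lem:chart}, $\Spec R_1$ is open in $X^*$, and $\Spec R_2$ is open in $(\Spec R_1)^*$, hence in $(X^*)^*$. It remains to see that $R_2\cong R$. Name the first four generators of $R_2$ as
\[
A=\frac{f}{z^2}\,,\qquad B=\frac yx\,,\qquad C=x\,,\qquad F=\frac zx\,.
\]
From $F/B=z/y$ and from \eqref{eq:dual}, respectively, we obtain
\[
R_2=\K\Big[A,\ B,\ C,\ F,\ \frac{AF}{B},\ \frac{AF^2}{B^2}\Big]
\qquad\text{and}\qquad
A^2F^3=\frac{f^2}{x^3z}=\frac{y^6}{x^5}=B^6C\,.
\]
These are the formulas that define $R$. They show that $A,B,F$ generate the fraction field $K$ of $R_2$, so these three elements are algebraically independent. The automorphism $(a,b,f)\mapsto(A,B,F)$ of $K$ sends $c$ to $C$, and so it maps $R$ onto $R_2$. Together with Lemma~\ref{lem:nonnormal}, this proves the theorem. \qed

\begin{remark}
In the notation of \cite[Section~2]{CDLL3}, the characters of $h_1,\dots,h_6$ are
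\[
b,\quad f,\quad af^2/b^2,\quad c,\quad af/b,\quad a,
\]
and those of $g_5,g_1,g_7$ are $x,y,z$. The automorphism above corresponds to the matrix $U$ of that paper, and $e$ is the witness of non-normality used there.
\end{remark}

\section{Remarks on the choice of the equation}\label{sec:equation}

This section is not needed for the proof. In Lemmas~\ref{lem:first} and~\ref{lem:second}, equation \eqref{eq:main} served only to ensure that $a,b,c$ and $x,y,z$ are coordinates and that certain generators are monomials involving all three of them. The same two charts therefore arise from any binomial equation in $a,b,c,f$ with these properties. The precise exponents matter only in the last step, where the equation has to reproduce itself.

To see that some equation must do so, regard $a,b,c,f$ as independent variables. The passage to $A,B,C,F$ is the substitution
\[
\sigma\colon(a,b,c,f)\longmapsto\Big(\frac{c^2}{f},\ \frac ab,\ \frac fa,\ \frac ac\Big)\,,
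\]
which acts linearly on the lattice of Laurent monomials. It preserves the sublattice generated by $a,c,f$, and it inverts $b$ modulo this sublattice. Hence $-1$ is an eigenvalue. In other words, there is a Laurent monomial $m\neq1$ with $\sigma(m)=m^{-1}$, and the equation $m=1$ is preserved.

Explicitly,
\[
\sigma(a^pb^qc^rf^s)=a^{q-r+s}\,b^{-q}\,c^{2p-s}\,f^{r-p},
\]
so $\sigma(m)=m^{-1}$ exactly when $(p,q,r,s)$ is a multiple of $(2,-6,-1,3)$. This vector gives equation \eqref{eq:main}.

\end{document}
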